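# Uniqueness of photon surfaces without the equipotential assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-flat, asymptotically flat static vacuum spacetime bounded by photon surfaces and horizons is Schwarzschild. The lapse need not be constant on the photon surfaces, which may be disconnected and may move in time. The dimension is arbitrary and no spin structure is needed. This settles the photon surface uniqueness problem, previously solved only for equipotential surfaces or perturbatively. The main tool is a sharp inequality between the mass and a Robin capacity, under a spectral bound on the scalar curvature of the boundary. We also show that an arbitrarily small piece of a moving photon surface forces the Schwarzschild geometry, and we extend the uniqueness theorem to strictly stationary spacetimes.

## 1. Introduction

### 1.1. Setting

Throughout, $M$ is a smooth connected manifold of dimension $n\ge3$, possibly with boundary, and
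$$\omega=|\mathbb S^{n-1}|,\qquad a=\frac{4(n-1)}{n-2}.$$

An *asymptotically flat end* of $(M,g)$ is a region $\{|x|\ge R_0\}$ on which $g-\delta=O_2(|x|^{-\tau})$ for some $\tau>(n-2)/2$ and the scalar curvature $R$ is integrable. We call $M$ *asymptotically flat* if it is the union of a compact set and one such end. Its ADM mass is $m$.

On $\partial M$ we write $\gamma$ for the induced metric and $\nu$ for the unit normal pointing into $M$. We put $h=\nabla\nu$ and $H=\operatorname{tr}h$.

A *static vacuum system* $(M,g,N)$ is a solution of
$$N\operatorname{Ric}=\nabla^2N,\qquad \Delta N=0, \tag{1}$$
with $N>0$ in the interior. Equivalently, $-N^2dt^2+g$ is Ricci-flat. On an asymptotically flat end we require $N-1=O_2(|x|^{-\tau})$. A *horizon* is a boundary component on which $N=0$. It is totally geodesic, by (1) and the Hopf lemma.

A *Schwarzschild exterior* is a region $\{r\ge r_0\}$ of
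$$g=N^{-2}dr^2+r^2g_{\mathbb S^{n-1}},\qquad N^2=1-2mr^{2-n}.$$

A *photon surface* is a timelike hypersurface $P$ such that null geodesics tangent to $P$ stay in $P$. Equivalently, $P$ is totally umbilic [CVE]. We call $P$ *static* if $\partial_t$ is everywhere tangent to it, and *moving* otherwise. It is *equipotential* if $N$ is constant on each component of each time slice of $P$. The basic example is the Schwarzschild photon sphere $r^{n-2}=nm$.

A component $\Sigma$ of $\partial M$ is a *slice of a photon surface* if $N>0$ on $\Sigma$ and $\Sigma=P\cap\{t=0\}$ for some photon surface $P\subset\mathbb R\times M'$. Here $M'\supseteq M$ is any connected static vacuum extension. The extension only gives $P$ room to move inward, and for static $P$ one may take $M'=M$.

### 1.2. Previous results

The photon surface uniqueness problem asks whether Schwarzschild is the only asymptotically flat static vacuum spacetime bounded by a photon surface. The known nonlinear theorems are the following.

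* Cederbaum [C] treated a connected static equipotential surface for $n=3$.
* Cederbaum and Galloway [CG1, CG2] allowed several components, higher dimensions, and moving equipotential surfaces with $\nu(N)>0$. They adapted the black hole uniqueness proof of Bunting and Masood-ul-Alam [BM].
* Raulot [R1] gave a spinorial proof and relaxed the boundary conditions.
* For connected equipotential boundaries, weaker decay or other signs of the mass are treated in [HW, CCLS, CCF, R2]. See also [Me].

All of these assume that the lapse is constant on the boundary components. This is not part of the definition of a photon surface, and non-equipotential examples exist in the vacuum C-metric [GW].

Without this assumption, Yoshino [Y1] proved uniqueness of static photon surfaces perturbatively about Schwarzschild, for $n=3$. The uniqueness question is recorded as open in [HW], and the removal of the constant lapse assumption is described as an important open problem in [P].

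### 1.3. New results

**Theorem A.** *Let $(M,g,N)$ be an asymptotically flat static vacuum system with $\partial M\neq\emptyset$. Suppose that each component of $\partial M$ is a horizon or a slice of a photon surface.*

1. *If all these photon surfaces are static, then $(M,g,N)$ is a Schwarzschild exterior with $m>0$. Its boundary is the horizon $r^{n-2}=2m$ or the photon sphere $r^{n-2}=nm$.*
2. *In general, either $(M,g,N)$ is a Schwarzschild exterior with $m\ne0$, or $N\equiv1$ and $g$ is flat.*

Nothing is assumed about the number or topology of the components, or about the signs of $m$, $H$ and $\nu(N)$. The flat case occurs for hyperboloids in Minkowski space. The vacuum hypothesis matters: in electrovacuum, distorted static photon surfaces exist at the linearized level [Y2].

Moving photon surfaces satisfy a stronger statement, which needs neither completeness nor boundary conditions.

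**Theorem B.** *Let $(M,g,N)$ be a static vacuum system with an asymptotically flat end. Suppose its spacetime contains a moving photon surface, however small. Then either $N\equiv1$ and $g$ is flat, or a neighbourhood of infinity is a Schwarzschild exterior with $m\neq0$.*

The word "moving" cannot be omitted, since the fixed hypersurface of a reflection symmetry gives a static photon surface.

We can also replace staticity by strict stationarity.

**Theorem C.** *Let $-N^2(dt+\theta)^2+g$ be a $t$-independent Ricci-flat metric on $\mathbb R\times M$. Assume that $(M,g)$ is asymptotically flat, $N>0$ on $M$, $N-1=O_2(|x|^{-\tau})$ and $\theta=O_1(|x|^{-\tau})$. If $\mathbb R\times\partial M$ is a nonempty photon surface, then the spacetime is the exterior of a Schwarzschild photon sphere.*

The main tool is the following inequality, which involves no field equations.

**Theorem D.** *Let $(M,g)$ be asymptotically flat with $R\ge0$ and nonempty boundary $\Sigma_0\sqcup\Sigma_1\sqcup\dots\sqcup\Sigma_k$. Assume $H\le0$ on $\Sigma_0$, which may be empty or disconnected. Let $0\le b<a$. For $i\geq1$, assume that $\Sigma_i$ is connected and that there are constants $H_i,\mu_i>0$ with*
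$$H\le H_i,\qquad -b\Delta_\gamma+R_\gamma\ \ge\ S_i:=\frac{n-2}{n-1}H_i^2+2\mu_iH_i\quad\text{on }\Sigma_i, \tag{2}$$
*the second inequality being one of quadratic forms. Then*
$$m\ \ge\ \mathfrak c:=\frac1{(n-2)\omega}\inf_v\Big(\int_M|\nabla v|^2+\sum_{i=1}^k\mu_i\int_{\Sigma_i}v^2\Big). \tag{3}$$
*The infimum is over all $v$ with $\nabla v\in L^2$, $v-1\in L^{2n/(n-2)}$ and $v|_{\Sigma_0}=0$.*

*If equality holds, then $(M,g)$ is a Schwarzschild exterior with $m>0$, and the minimizer is its lapse.*

Every Schwarzschild exterior of positive mass attains equality: if its boundary is not the horizon, take $H_1=H$ and $\mu_1=\nu(N)/N$. The case $k=0$ is Bray's mass–capacity inequality [Br]. Theorem D also contains the main theorem of [R1], without the spin hypothesis (see the end of §4).

### 1.4. Method

Attaching Schwarzschild necks is an idea of Cederbaum and Galloway [CG1]. Doubling followed by a conformal change comes from [BM, Br]. When the lapse is not constant on the boundary, the necks have scalar curvature of both signs, and those arguments stop.

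The new observation is that on a static photon surface *the lapse is the ground state of $-2\Delta_\gamma+R_\gamma$, with exactly the Schwarzschild eigenvalue*. Since $2<a$, the conformal Laplacian of the neck stays positive, with a strictly positive margin in the tangential directions. This margin forces the lapse to be constant.

Moving photon surfaces need a different argument. They produce a closed conformal vector field of the optical metric $N^{-2}g$, which we continue analytically to infinity.

### 1.5. Results used

Besides standard elliptic and ODE theory, we use three facts.

**(PMT)** *Each end of a complete manifold without boundary, with finitely many ends, all asymptotically flat, and with $R\ge0$, has nonnegative mass.*

This is due to Schoen and Yau [SY1, S] for $n\le7$ and to Witten [W] for spin manifolds. For all dimensions see [SY2, BW]. By the density theorem, decay in $W^{2,p}_{-\tau}$ with $p>n$ suffices; see [Ba, L] for the standard reductions. In four spacetime dimensions we need only the classical case $n=3$. We do not use the rigidity part of (PMT).

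**(Flux)** *In an asymptotically flat static vacuum system,*
$$\lim_{r\to\infty}\int_{|x|=r}\partial_rN=(n-2)\omega m.$$
See [HMM, Proposition B.4] and [HW, §2.1].

**(Analyticity)** *A static vacuum system is real analytic in its interior* [MzH, DK].

## 2. Recognizing Schwarzschild

Both of our arguments lead to the equation
$$(1-N^2)\operatorname{Ric}=\frac2{n-2}\big(|dN|^2g-n\,dN\otimes dN\big). \tag{4}$$

**Lemma 1.** *Let $(M,g,N)$ solve (1) and (4), with $N$ nonconstant and positive in the interior.*

*(a) $N\neq1$ and $dN\ne0$ everywhere.*

*(b) Suppose also that $M$ is asymptotically flat, $N\to1$ at infinity, and $N$ is locally constant on $\partial M$. Then $(M,g,N)$ is a Schwarzschild exterior, and $m$ has the sign of $1-N$.*

*Proof.* (a) On a component $U$ of $\{N\ne1\}$, equations (1) and (4) give
$$d|dN|^2=-\frac{4(n-1)}{n-2}\,\frac{N|dN|^2}{1-N^2}\,dN .$$
Hence $|dN|=C|1-N^2|^{(n-1)/(n-2)}$ on $U$, for a constant $C$. It follows that $\log|1-N^2|$ cannot tend to $-\infty$ along a path of finite length. So $U=M$, and $C>0$ because $N$ is nonconstant.

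(b) Follow the gradient lines of $N$ in the direction in which $N$ approaches $1$. They are transverse to $\partial M$. Traced backward, each line stays in a compact set and reaches $\partial M$. Traced forward, it either reaches $\partial M$ or goes to infinity.

The first alternative is an open condition, by transversality. The second is also open, since it holds exactly when the line enters $\{|1-N|<\min_{\partial M}|1-N|\}$. By connectedness every line goes to infinity. Thus $M\cong[0,\infty)\times\Sigma$, where $\Sigma=\partial M$ is connected.

Define a function $r$ by $N^2=1-2m_0r^{2-n}$, where the constant $m_0$ has the sign of $1-N$. By the formula in (a), we can choose $|m_0|$ so that $|dN|=(n-2)|m_0|r^{1-n}$. Then $|dr|=N$. By (1) and (4), the level sets of $r$ have all principal curvatures equal to $N/r$. Therefore, in the interior,
$$g=N^{-2}dr^2+r^2\sigma$$
for a fixed metric $\sigma$ on $\Sigma$.

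A plane tangent to a level set has sectional curvature $(K_\sigma-N^2)/r^2$. This is $O(r^{-2-\tau})$, since $r$ is comparable to $|x|$. Hence $K_\sigma\equiv1$.

For suitable $r_2>r_1$, the homotopy equivalence $\{r>r_2\}\hookrightarrow\{r>r_1\}$ factors through a simply connected set $\{|x|>R_1\}$. So $\Sigma$ is simply connected, and $(\Sigma,\sigma)$ is the unit sphere. Finally $m_0=m$, by invariance of the ADM mass. ∎

## 3. A conformal form of the positive mass theorem

Let $(X,G)$ be a connected manifold without boundary, consisting of a compact set and two asymptotically flat ends $E_\pm$. We allow a corner along a closed hypersurface $\Gamma$. This means that near $\Gamma$ we have $G=ds^2+\gamma_s$, where $\gamma_s$ is continuous and is smooth for $s\le0$ and for $s\ge0$. We require $H(s)=\frac12\operatorname{tr}_{\gamma_s}\partial_s\gamma_s$ to satisfy
$$H(0+)\le H(0-). \tag{5}$$

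Let $D=\{v\in L^{2n/(n-2)}:\nabla v\in L^2\}$. By the Sobolev inequality, $D$ is a Hilbert space with norm $\|\nabla v\|_2$. Fix a smooth function $\chi:X\to[0,1]$ that equals $1$ far out in $E_+$ and $0$ far out in $E_-$. Put
$$Q_G(v)=\int_{X\setminus\Gamma}\big(a|\nabla v|^2+R_Gv^2\big),\qquad \mathcal E(G)=\inf_{v\in\chi+D}Q_G(v).$$
The integral converges because $R_G\in L^1\cap L^\infty$. We write $Q_G(\cdot,\cdot)$ for the associated bilinear form.

Call $G$ *coercive* if $Q_G(v)\ge c\|\nabla v\|_2^2$ on $D$ for some $c>0$. In that case there is a unique minimizer $u$, and it solves $-a\Delta u+R_Gu=0$ weakly. Since $|u|$ is also a minimizer, $u\ge0$. The Harnack inequality then gives $u>0$.

**Lemma 2.** *If $G$ is coercive, then*
$$2(n-1)\omega\, m(E_+)\ge\mathcal E(G).$$
*If equality holds, then $u^{4/(n-2)}G$ is Ricci-flat on $X\setminus\Gamma$.*

*Proof. Step 1: smooth metrics.* For $0\le\varepsilon<1$ let $\chi_\varepsilon=\chi+\varepsilon(1-\chi)$, and let $u_\varepsilon$ minimize $Q_G$ on $\chi_\varepsilon+D$. As above, $u_\varepsilon>0$. It depends affinely on $\varepsilon$.

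Weighted elliptic estimates [Ba] give $u_\varepsilon-\chi_\varepsilon\in W^{2,p}_{-\tau'}$ for $n<p<\infty$ and $(n-2)/2<\tau'<\min(\tau,n-2)$. So for $\varepsilon>0$ the metric $u_\varepsilon^{4/(n-2)}G$ is complete and scalar-flat, with two asymptotically flat ends. Its mass at $E_+$ is
$$m(E_+)-\frac{2F_\varepsilon}{(n-2)\omega},\qquad F_\varepsilon=\lim_{r\to\infty}\int_{\{|x|=r\}\subset E_+}\partial_ru_\varepsilon .$$
This is nonnegative by (PMT).

Integrating the equation for $u_\varepsilon$ against $\chi$ gives $aF_\varepsilon=Q_G(u_\varepsilon,\chi)$. As $\varepsilon\to0$, this tends to $Q_G(u,\chi)=Q_G(u)=\mathcal E(G)$. The inequality follows.

*Step 2: corners.* We smooth as in Miao [Mi]. Let $\eta_j(s)$ be a nonnegative mollifier of width $1/j$, and let $\zeta(s)$ be a fixed cutoff equal to $1$ near $0$. Define $G_j$ by replacing $\gamma_s$ with
$$\gamma^j=\gamma+\zeta\,(\eta_j*\gamma-\gamma).$$
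Then $G_j=G$ outside a fixed compact set. Also $G_j\to G$ uniformly, and locally smoothly off $\Gamma$.

Near $s=0$, with bounds uniform in $j$,
$$R_{G_j}=-\operatorname{tr}_{\gamma^j}\partial_s^2\gamma^j+O(1)=2\big(H(0-)-H(0+)\big)\eta_j(s)+O(1).$$
The second equality uses $\eta_j=O(j)$, and $\gamma^j-\gamma_0=O(1/j)$ on the support of $\eta_j$. By (5), the functions $(R_G-R_{G_j})_+$ are uniformly bounded. They therefore tend to $0$ in $L^{n/2}$.

The Hölder and Sobolev inequalities now give, uniformly in $v\in D$,
$$Q_{G_j}(v)\ge Q_G(v)-o(1)\|\nabla v\|_2^2,$$
$$Q_{G_j}(\chi+v)\ge Q_G(\chi+v)-o(1)\big(1+\|\nabla v\|_2^2\big).$$
Hence $G_j$ is coercive for large $j$, and $\liminf\mathcal E(G_j)\ge\mathcal E(G)$. Step 1 applied to $G_j$ proves the inequality for $G$.

*Step 3: equality.* Put $\tilde G=u^{4/(n-2)}G$, which is scalar-flat off $\Gamma$. For a symmetric tensor $T$ with compact support in $X\setminus\Gamma$, let
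$$G_t=u^{-4/(n-2)}(\tilde G+tT).$$
For small $|t|$ these metrics are uniformly coercive and have the same mass as $G$. The inequality just proved gives $\mathcal E(G_t)\le\mathcal E(G)$.

The linear functional $Q_{G_t}(u,\cdot)$ on $D$ has norm $O(|t|)$. By coercivity, $\mathcal E(G_t)=Q_{G_t}(u)+O(t^2)$. Conformal covariance and the first variation of total scalar curvature give
$$Q_{G_t}(u)-Q_G(u)=\int R_{\tilde G+tT}\,dV_{\tilde G+tT}=-t\int\langle\operatorname{Ric}_{\tilde G},T\rangle\,dV_{\tilde G}+O(t^2).$$
Since $t$ may have either sign, the linear term vanishes for every $T$. ∎

## 4. Proof of Theorem D

**The necks.** Fix $i\ge1$ and put $\beta=H_i/(n-1)$. Let $f(s)$ solve
$$f''=\mu_i\beta f^{1-n},\qquad f(0)=1,\quad f'(0)=\beta .$$
This equation has the first integral
$$f'^2+\frac{2\mu_i\beta}{n-2}f^{2-n}=\frac{S_i}{(n-1)(n-2)},$$
which bounds $f$ away from zero. Moving backward from $s=0$, we have $f\le1$, and hence $f''\ge\mu_i\beta$, as long as $f'>0$. So $f'(-\ell)=0$ for some $\ell>0$. Integrating the equation gives
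$$\int_{-\ell}^0f^{1-n}\,ds=\frac1{\mu_i}. \tag{6}$$

Let $C_i=[-\ell,0]\times\Sigma_i$ with the metric $ds^2+f^2\gamma$. Its top $s=0$ has induced metric $\gamma$ and mean curvature $H_i$. Its bottom is totally geodesic. Its scalar curvature is
$$\frac{R_\gamma}{f^2}-2(n-1)\frac{f''}f-(n-1)(n-2)\frac{f'^2}{f^2}=\frac{R_\gamma-S_i}{f^2}.$$
This may change sign. However, applying (2) on each slice gives, for every $v\in H^1(C_i)$,
$$\int_{C_i}\big(a|\nabla v|^2+Rv^2\big)\ge\int_{-\ell}^0\!\int_{\Sigma_i}\Big(af^{n-1}(\partial_sv)^2+(a-b)f^{n-3}|\nabla^\gamma v|^2\Big)dA_\gamma\,ds. \tag{7}$$
If $v$ vanishes at $s=-\ell$, then Cauchy–Schwarz and (6) also give
$$\int_{-\ell}^0\!\int_{\Sigma_i}f^{n-1}(\partial_sv)^2\,dA_\gamma\,ds\ \ge\ \mu_i\int_{\Sigma_i}v(0,\cdot)^2\,dA_\gamma. \tag{8}$$

**The inequality.** Attach each $C_i$ to $M$ along its top, and call the result $Y$. Let $(X,G)$ be the double of $Y$, with reflection $\iota$, and let $E_+$ be the end of $M$. Condition (5) holds at every gluing hypersurface, because $H\le H_i$ on $\Sigma_i$ and $H\le0$ on $\Sigma_0$.

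Write $Q_Y$ for the integral defining $Q_G$, taken over $Y$ only. From (7) and $R\geq0$ on $M$ we get
$$Q_Y(v)\ge(a-b)\int_Y|\nabla v|^2. \tag{9}$$
In particular $G$ is coercive. Let $u$ be the minimizer of §3, and define on $Y$
$$p=u+u\circ\iota,\qquad q=u-u\circ\iota .$$
Then $2\mathcal E(G)=Q_Y(p)+Q_Y(q)$. Moreover $q=0$ on $\partial Y$, and $q|_M$ is admissible in (3). Lemma 2 and (7)–(9) yield
$$
\begin{aligned}
a(n-2)\omega\,m\ \ge\ 2\mathcal E(G)\ \ge\ & a\Big(\int_M|\nabla q|^2+\sum_i\mu_i\int_{\Sigma_i}q^2\Big)\\
&+(a-b)\Big(\int_Y|\nabla p|^2+\sum_i\int_{C_i}f^{-2}|\nabla^\gamma q|^2\Big).
\end{aligned}\tag{10}
$$
This proves $m\ge\mathfrak c$.

**Equality.** Suppose $m=\mathfrak c$. Then both inequalities in (10) are equalities and the second line vanishes. Consequently:

* $p\equiv1$;
* $N:=q|_M$ is the unique minimizer in (3);
* $N$ is constant on each $\Sigma_i$.

The minimizer is harmonic and tends to $1$. It is nonnegative, since $|N|$ also minimizes, and so it is positive in the interior. On the two copies of $M$ we have $u=(1\pm N)/2$. Since $u>0$, we get $N<1$. In particular $N$ is nonconstant.

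By Lemma 2, both metrics $(1\pm N)^{4/(n-2)}g$ are Ricci-flat. As $N$ is harmonic, the conformal change formula for the Ricci tensor reads
$$(N\pm1)^2\operatorname{Ric}-2(N\pm1)\nabla^2N=\frac2{n-2}\big(|dN|^2g-n\,dN\otimes dN\big).$$
Subtracting the two equations gives $N\operatorname{Ric}=\nabla^2N$. Substituting this back gives (4). Lemma 1 completes the proof. ∎

**Corollary 3.** *Under the hypotheses of Theorem D, suppose there is a harmonic function $N=1+O_1(|x|^{-\tau})$ with flux $(n-2)\omega m$ at infinity, such that $N=0$ on $\Sigma_0$ and $\nu(N)=\mu_iN$ on $\Sigma_i$ for $i\ge1$. Then $(M,g,N)$ is a Schwarzschild exterior with $m>0$.*

*Proof.* The function $N$ is admissible in (3) and satisfies the Euler–Lagrange equations of that convex problem. So it is the minimizer. Integration by parts shows that its energy equals its flux. Hence $\mathfrak c=m$. ∎

The generalized quasilocal photon surfaces of [R1], with their constants $c_i>1$, satisfy these hypotheses with $b=0$ and $\mu_i=\frac{n-2}{2(n-1)}(c_i-1)H_i$. So the main theorem of [R1] holds without assuming that $M$ is spin, that these surfaces are umbilic, or that $N$ is constant on them.

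## 5. Static photon surfaces: proof of Theorem A(1)

By the Codazzi equation, a connected umbilic hypersurface of a Ricci-flat spacetime has constant umbilicity factor. So if $\Sigma$ is a component of $\partial M$ and $\mathbb R\times\Sigma$ is a photon surface, there is a constant $\lambda$ with
$$h=\lambda\gamma,\qquad \nu(N)=\lambda N\qquad\text{on }\Sigma. \tag{11}$$

**Lemma 4.** *On $\Sigma$ we have $-2\Delta_\gamma+R_\gamma\ge n(n-1)\lambda^2$.*

*Proof.* Equations (1) imply $R=0$. The Gauss equation and (1) then give
$$R_\gamma=-2\operatorname{Ric}(\nu,\nu)+(n-1)(n-2)\lambda^2,$$
$$0=\Delta N=\Delta_\gamma N+(n-1)\lambda^2N+N\operatorname{Ric}(\nu,\nu).$$
Eliminating $\operatorname{Ric}(\nu,\nu)$, we find
$$-2\Delta_\gamma N+R_\gamma N=n(n-1)\lambda^2N .$$
Since $N>0$ on $\Sigma$, every $\varphi\in H^1(\Sigma)$ satisfies
$$\int_\Sigma\Big(2|\nabla^\gamma\varphi|^2+\big(R_\gamma-n(n-1)\lambda^2\big)\varphi^2\Big)=2\int_\Sigma N^2|\nabla^\gamma(\varphi/N)|^2\ge0.\qquad∎$$

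The next lemma uses Galloway's focusing argument in the optical metric [G]. Compare [CG1, Lemma 2.6].

**Lemma 5.** *Under the hypotheses of Theorem A(1), $\lambda>0$ on each photon surface component $\Sigma$.*

*Proof.* Consider $\hat g=N^{-2}g$ on $\{N>0\}$. Horizons are at infinite $\hat g$-distance, since $N$ is bounded by a multiple of the $g$-distance to them. By (11), the remaining boundary components are totally geodesic for $\hat g$.

Let $S$ be a large coordinate sphere, whose $g$-mean curvature $H_S$ is positive. There is a $\hat g$-shortest curve $c:[0,L]\to M$ from $\Sigma$ to $S$, parametrized by arclength. A totally geodesic boundary is locally convex, so $c$ is a geodesic. It cannot meet $\partial M$ at a positive time: it would be tangent to $\partial M$ there, and hence contained in it. It meets $\Sigma$ and $S$ orthogonally.

Let $d_1$ and $d_2$ be the $\hat g$-distances from $\Sigma$ and $S$. They are smooth near $c([0,L))$ and $c((0,L])$ respectively. We have $d_1+d_2\ge L$, with equality along $c$. Let $H^{(1)}$ and $H^{(2)}$ be the $g$-mean curvatures of their level sets, both oriented by $c'$. Comparing the two tangent level sets through $c(L/2)$ gives $H^{(1)}\ge H^{(2)}$ at that point.

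Both families of level sets move with normal speed $N$ in the metric $g$. For such a motion, with parameter $\rho$, equations (1) give
$$\partial_\rho H=-\Delta_\gamma N-\big(|h|^2+\operatorname{Ric}(\nu,\nu)\big)N=H\nu(N)-N|h|^2,\qquad \partial_\rho N=N\nu(N).$$
Thus $\partial_\rho(H/N)=-|h|^2\le0$. Therefore
$$\frac{(n-1)\lambda}{N(c(0))}\ \ge\ \frac{H^{(1)}}N\big(c(L/2)\big)\ \ge\ \frac{H^{(2)}}N\big(c(L/2)\big)\ \ge\ \frac{H_S}{N}\big(c(L)\big)>0.\qquad∎$$

*Proof of Theorem A(1).* Let $\Sigma_0$ be the union of the horizons. Let $\Sigma_1,\dots,\Sigma_k$ be the other components, with constants $\lambda_i>0$. Choose
$$b=2,\qquad H_i=(n-1)\lambda_i,\qquad \mu_i=\lambda_i .$$
Then $b<a$ and $S_i=n(n-1)\lambda_i^2$, so (2) holds by Lemma 4. By (11) and (Flux), Corollary 3 applies. Hence $M$ is a Schwarzschild exterior with $m>0$.

If its boundary is not the horizon, (11) says that $N/r=(n-2)mr^{1-n}/N$ there. This means $r^{n-2}=nm$. ∎

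## 6. Moving photon surfaces

**Proposition 6.** *Under the hypotheses of Theorem B, either $N\equiv1$ and $g$ is flat, or $N$ is nonconstant and (4) holds on all of $M$.*

*Proof.* In Steps 1–3, all metric operations refer to $\hat g=N^{-2}g$ on the interior of $M$. This metric is analytic, and $\hat g-\delta=O_2(|x|^{-\tau})$ on the end.

*Step 1: a closed conformal field.* Umbilicity is conformally invariant, so the photon surface $P$ is umbilic for $-dt^2+\hat g$. Near a point where $\partial_t$ is transverse to it, $P$ is a graph $t=F(x)$. Its induced metric $\hat g-dF\otimes dF$ is Lorentzian, so $|dF|>1$. Umbilicity means that, for some function $\varphi$,
$$\hat\nabla^2F=\varphi\,(\hat g-dF\otimes dF).$$
This implies $d|dF|^2=2\varphi(1-|dF|^2)\,dF$. Therefore the nonzero vector field $V=(|dF|^2-1)^{-1/2}\,\hat\nabla F$ satisfies
$$\hat\nabla V=\psi\,\mathrm{Id},\qquad d\psi=-\frac1{n-1}\widehat{\operatorname{Ric}}(V,\cdot), \tag{12}$$
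where $\psi=(|dF|^2-1)^{-1/2}\varphi$. The second equation follows from the first by commuting derivatives.

*Step 2: continuation to infinity.* The system (12) says that $(V,\psi)$ is parallel for an analytic linear connection on $TM\oplus\mathbb R$. A local parallel section of an analytic connection continues along every path, as in Nomizu [N]. Indeed, radial parallel transport extends it analytically to a coordinate ball, and the extension is parallel by analyticity.

The end is simply connected. So we obtain a nontrivial solution of (12) on $E=\{|x|>R_1\}$. Here $V\not\equiv0$, since otherwise $\psi\equiv0$ as well. We take $R_1$ so large that $\hat\nabla^2|x|^2\ge\hat g$ on $E$.

*Step 3: a warped product reaching infinity.* Where $V\ne0$, put $A=|V|$ and $e=V/A$. By (12),
$$dA=\psi\,e^\flat,\qquad \hat\nabla e=\frac\psi A\,(\mathrm{Id}-e^\flat\otimes e).$$
So $e$ is geodesic and $e^\flat$ is closed. Locally $e^\flat=d\rho$, $A=A(\rho)$, and
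$$\hat g=d\rho^2+A(\rho)^2\sigma \tag{13}$$
for a fixed metric $\sigma$ on a leaf of $e^\perp$.

Choose a point of $E$ where $V\neq0$. Changing the sign of $V$ if necessary, assume $e(|x|^2)\ge0$ there. By convexity, the geodesic $c(\rho)$ with initial velocity $e$ stays in $E$, has $|x|$ strictly increasing, and satisfies $|x|^2\ge\rho^2/2$.

Along this geodesic, (12) gives $V=A(\rho)c'$, where we now allow $A$ to change sign, and
$$A''=-\frac1{n-1}\widehat{\operatorname{Ric}}(c',c')\,A=O(\rho^{-2-\tau})\,A .$$
Such an equation has a basis of solutions asymptotic to $1$ and to $\rho$, with derivatives tending to $0$ and $1$ [Ha, Ch. XI, §9]. So, after another change of sign of $V$ if needed, there is $\rho_0>0$ such that
$$\inf_{\rho\ge\rho_0}A>0,\qquad A=O(\rho),\qquad \lim_{\rho\to\infty}A'\ \text{exists}. \tag{14}$$

Let $\mathcal S$ be a small connected piece of the leaf through $c(\rho_0)$. The geodesics leaving $\mathcal S$ in the direction $e$ also escape to infinity at a linear rate. Along each of them, $V$ is a multiple of the velocity. The multiple equals $A(\rho)$ for $\rho$ near $\rho_0$, and hence for all $\rho\ge\rho_0$ by analyticity. In particular $V$ never vanishes on these geodesics. The flow of $e$ therefore defines a local diffeomorphism $(\rho_0,\infty)\times\mathcal S\to E$, under which (13) holds throughout.

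*Step 4: the lapse depends only on $\rho$.* Over this strip, the spacetime metric is
$$w^{-2}\Big(\frac{-dt^2+d\rho^2}{A^2}+\sigma\Big),\qquad w=\frac1{NA}.$$
The metric in parentheses is a product. By the conformal change formula, the mixed Ricci components of the spacetime are $(n-1)w^{-1}\partial_\rho\partial_{y^j}w$, where $y^j$ are coordinates on $\mathcal S$. These components vanish. So for $y_1,y_2\in\mathcal S$, the difference
$$w(\rho,y_1)-w(\rho,y_2)=\frac1{A(\rho)}\Big(\frac1{N(\rho,y_1)}-\frac1{N(\rho,y_2)}\Big)$$
is independent of $\rho$. It tends to zero, by (14) and $N\to1$. Hence $N=N(\rho)$.

*Step 5: integration.* On the strip we now have $g=ds^2+r(s)^2\sigma$, where $ds=N\,d\rho$ and $r=NA$. Writing dots for $s$-derivatives, (1) gives
$$\ddot N=-(n-1)N\ddot r/r,\qquad \ddot N=-(n-1)\dot r\dot N/r .$$
Hence $\dot r=c_1N$ and $r^{n-1}\dot N=c_2$ for constants $c_1,c_2$.

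Suppose $c_2=0$. Then $N\equiv1$ on the strip and $r$ is affine in $s$. The curvature $(K_\sigma-c_1^2)/r^2$ of planes tangent to the leaves is $O(s^{-2-\tau})$. Since $r=O(s)$, this forces $K_\sigma\equiv c_1^2$, so the strip is flat. By analyticity, $N\equiv1$ and $g$ is flat on all of $M$.

Suppose $c_2\neq0$. Then $c_1\ne0$, since otherwise $N$ would be affine and unbounded. As $r>0$ for all large $s$, we have $c_1>0$ and $r\to\infty$. Integrating $d(N^2)/dr=2c_2r^{1-n}/c_1$ gives
$$1-N^2=\frac{2c_2}{(n-2)c_1}\,r^{2-n}.$$
The Hessian of $N$ is trace-free, with tangential eigenvalue $\dot r\dot N/r$. So (1) gives
$$\operatorname{Ric}=\frac{c_1\dot N}{r}\,(g-n\,ds^2).$$
Multiplying the last two equations gives (4) on the strip. By analyticity, (4) holds on $M$. ∎

*Proof of Theorem B.* In the non-flat case, Proposition 6 and Lemma 1(a) give $N\ne1$ and $dN\neq0$ everywhere. Choose $0<\varepsilon<\min_{|x|=R_0}|1-N|$. Apply Lemma 1(b) to the unbounded component of $\{|x|\ge R_0,\ |1-N|\le\varepsilon\}$. ∎

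*Proof of Theorem A(2).* By part (1), we may assume that one of the photon surfaces is moving. Apply Proposition 6 to the corresponding extension $M'$. Excluding the flat case, $N$ is nonconstant and (4) holds on $M$. By Lemma 1, it remains to show that $N$ is constant on each boundary component $\Sigma=P\cap\{t=0\}$.

Let $\bar\nabla$ be the spacetime connection and $\eta$ the unit normal of $P$. Then $\bar\nabla_Z\eta=\lambda Z$ for $Z$ tangent to $P$, with $\lambda$ constant. The unit normal $e_0=N^{-1}\partial_t$ of $\{t=0\}$ is parallel along that slice. So for $Z$ tangent to $\Sigma$,
$$Z\langle\eta,e_0\rangle=\lambda\langle Z,e_0\rangle=0 .$$
Thus $\eta=\cosh\alpha\,\nu+\sinh\alpha\,e_0$ with $\alpha$ constant on $\Sigma$, and $h=(\lambda/\cosh\alpha)\gamma$.

The Codazzi equation in $M$ now gives $\operatorname{Ric}(\nu,Z)=0$. By (4), $\nu(N)\,Z(N)=0$. So $\Sigma$ is covered by the closed sets $\{\nu(N)=0\}$ and $\{\nabla^\gamma N=0\}$. They are disjoint because $dN\ne0$. The second is nonempty because $\Sigma$ is compact. As $\Sigma$ is connected, $N$ is constant on it. ∎

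## 7. Proof of Theorem C

We show that umbilicity supplies the boundary condition needed in Lichnerowicz's classical staticity argument.

Put $\Omega=d\theta$ and $\xi=\partial_t$, so that $\xi^\flat=-N^2(dt+\theta)$. For $Z$ tangent to $M$, let $\tilde Z=Z-\theta(Z)\xi$ be its lift orthogonal to $\xi$. The unit normal of $\mathbb R\times\partial M$ is $\tilde\nu$. For $Z$ tangent to $\partial M$, the Killing equation and umbilicity give
$$-N^2\Omega(Z,\nu)=d\xi^\flat(\tilde Z,\tilde\nu)=2\langle\bar\nabla_{\tilde Z}\xi,\tilde\nu\rangle=-2\lambda\langle\xi,\tilde Z\rangle=0 .$$
Hence $\Omega(\nu,\cdot)=0$ on $\partial M$.

The mixed components of the vacuum equations are $\nabla^i(N^3\Omega_{ij})=0$. Contract with $\theta^j$ and integrate over the region inside $\{|x|=r\}$. The boundary term on $\partial M$ vanishes. The outer boundary term is $O(r^{n-2-2\tau})$, which tends to zero. So $\int_MN^3|\Omega|^2=0$, and $\theta$ is closed.

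Locally $\theta$ can now be absorbed into $t$. Thus $(M,g,N)$ satisfies (1), and its boundary satisfies (11). By Theorem A(1), it is the exterior of a Schwarzschild photon sphere. This region is simply connected, so $\theta$ is exact and can be absorbed into $t$ globally. ∎
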